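\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathrm{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}
\newcommand{\ab}[1]{\bigl|\,#1\,\bigr|}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title[A triangle relation and Mahler measures]{A triangle relation and Mahler measures of a family of non-tempered polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of an identity of Meemark and Samart between the Mahler measures of a non-tempered family and a tempered family. For real parameters, the proof consists of two applications of a three-term relation that comes from Jensen's formula. Harmonic continuation then yields the identity for every complex parameter of modulus at least $1$. The original statement also includes imaginary parameters of modulus less than $1$. We show that it is false for these, and we find the missing term.
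\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
Let $\T$ be the unit circle, and write $\av{f}$ for the mean of a function $f(x,y)$ over $\T^2$. A nonzero Laurent polynomial $P\in\C[x^{\pm1},y^{\pm1}]$ has (logarithmic) Mahler measure
\[
\m(P)=\av{\log|P(x,y)|}.
\]
It is called \emph{tempered} if the one-variable polynomials read off along the edges of its Newton polygon vanish only at roots of unity \cite{RV}. This paper concerns the families
\begin{align*}
P_{a,c}&=a\left(x+\frac1x\right)+y+\frac1y+c,\\
Q_k&=(1+x)(1+y)(x+y)-kxy.
\end{align*}
The second is tempered, and Boyd \cite{Boyd} conjectured many formulas expressing $\m(Q_k)$ through $L$-values of elliptic curves. The first is non-tempered whenever $|a|\ne0,1$.

Lal\'in, Samart and Zudilin \cite[Sect.~8]{LSZ} announced that the two families are linked by the identity \eqref{E:Main} below for real $a\ge1$. The main theorem of Meemark and Samart \cite{MS} asserts this identity for
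\begin{equation}\label{E:range}
a\in[1,\infty)\cup\{\sqrt{-r}\mid r>0\},
\end{equation}
and the case $a=2$ is a step in their proof of Boyd's conjectures for conductor $30$. Their argument, the only one known to us, uses the differentiation method of Bertin and Zudilin \cite{BZ}. They reduce the derivatives of both sides to complete elliptic integrals, with the help of a hypergeometric formula for the derivative of $\m(Q_k)$ and a transformation of Ramanujan. The results are compared through two identities between integrals of the first and third kinds. One of these is due to Jia \cite{Jia}, and each is proved by solving a differential equation. Samart \cite{Samart} later placed both in a common framework.

Our aim is to prove the following theorem without elliptic integrals, hypergeometric functions or differential equations.

\begin{theorem}\label{T:Main}
For every $a\in\C$ with $|a|\ge1$, we have
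\begin{equation}\label{E:Main}
\frac32\,\m(P_{a,a^2-1})=\m(Q_{a^2-1})+\log|a|.
\end{equation}
\end{theorem}

The proof is given in Section~\ref{S:proof}. The only points of \eqref{E:range} that Theorem~\ref{T:Main} leaves out are $a=\sqrt{-r}$ with $0<r<1$. They have to be left out, because \eqref{E:Main} is false at every one of them.

\begin{theorem}\label{T:small}
Let $0<r<1$, $a=\sqrt{-r}$ and $\theta_r=\arccos\frac{1+r}{2}$. Then
\[
\frac32\,\m(P_{a,a^2-1})=\m(Q_{a^2-1})+\log|a|
+\frac3\pi\int_0^{\theta_r}\arsinh\frac{2\cos\theta-1-r}{2\sqrt r}\,\di\theta,
\]
and the integral is strictly positive.
\end{theorem}

We deduce this from Theorem~\ref{T:Main} in Section~\ref{S:small}. The two theorems together settle the whole range \eqref{E:range}. All applications in \cite{MS} have $|a|\ge1$, so the correction does not affect them.

Our method is modelled on Bernardi's proof \cite{Bernardi} of Rayleigh's theorem on planar random walks. He turns the angle sum of a triangle into a three-term relation between probabilities, and then takes the sides of the triangle to be distances reached by random walks. We do the same with a relation between logarithmic means. The link between short walks and Mahler measures is well known; see \cite{BSWZ}. It is also standard to treat a Mahler measure locally as the real part of a holomorphic function of a parameter; see \cite{RV}. The proofs below use no result from these papers.

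\section{Proof of Theorem~\ref{T:Main}}\label{S:proof}

As in \cite{MS}, we abbreviate
\[
G(a)=\m(Q_{a^2-1}),\qquad H(a)=\m(P_{a,a^2-1}).
\]
The starting point is that, for real $a$, both polynomials become differences of squared lengths on the torus. Indeed, for $x,y\in\T$, expanding the right-hand sides shows that
\begin{align}
(xy)^{-1}Q_{a^2-1}(x,y)&=|1+x+y|^2-a^2 &&(a\in\C),\label{E:Q}\\
P_{a,a^2-1}(x,-y)&=|a+x|^2-|1+y|^2 &&(a\in\R).\label{E:P}
\end{align}
We shall use Jensen's formula for a reciprocal quadratic. For $p,q\in\C$ with $q\ne0$, the roots of $qy^2+py+q$ have product $1$, so
\begin{equation}\label{E:Jensen}
\m\bigl(q(y+y^{-1})+p\bigr)=\log\max_{\pm}\left|\frac{p\pm\sqrt{p^2-4q^2}}{2}\right|.
\end{equation}
If $p$ and $q$ are real and $p^2-4q^2\le0$, this equals $\log|q|$.

\subsection{The real cases}
For nonzero complex numbers $u,v,w$, let $M(u,v;w)$ be the mean over $y\in\T$ of
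\[
\log\ab{|u+vy|^2-|w|^2}.
\]

\begin{lemma}[Triangle relation]\label{L:triangle}
If $|u|\ge\ab{|v|-|w|}$, then
\begin{equation}\label{E:triangle}
M(u,v;w)+M(u,w;v)=M(v,w;u)+2\log|u|.
\end{equation}
\end{lemma}

\begin{proof}
Rotating $y$ shows that $M$ depends only on the moduli of its arguments, so we may assume $u,v,w>0$. Then $M(u,v;w)$ is given by \eqref{E:Jensen} with $q=uv$ and $p=u^2+v^2-w^2$. The discriminant
\begin{align*}
\Delta=p^2-4q^2&=u^4+v^4+w^4-2(u^2v^2+u^2w^2+v^2w^2)\\
&=\bigl(u^2-(v-w)^2\bigr)\bigl(u^2-(v+w)^2\bigr)
\end{align*}
is symmetric in $u,v,w$, so it is the same for all three means in \eqref{E:triangle}.

If $|v-w|\le u\le v+w$, then $\Delta\le0$, and the exponential of \eqref{E:triangle} reads $uv\cdot uw=vw\cdot u^2$. If $u>v+w$, then $\Delta>0$ and $u^2>v^2+w^2$, and it reads
\[
\frac{u^2+v^2-w^2+\sqrt\Delta}{2}\cdot\frac{u^2-v^2+w^2+\sqrt\Delta}{2}
=\frac{u^2-v^2-w^2+\sqrt\Delta}{2}\cdot u^2.
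\]
This holds because the left-hand side is $\frac14\bigl((u^2+\sqrt\Delta)^2-(v^2-w^2)^2\bigr)$ and $\Delta-(v^2-w^2)^2=u^4-2u^2(v^2+w^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main} for real $a$]
Both $G$ and $H$ are even (for $H$, replace $x$ by $-x$), so let $a\ge1$. Put
\[
J(a)=\av{\log\ab{|a+x+y|^2-1}}.
\]
We apply Lemma~\ref{L:triangle} to two triples depending on $x\in\T\setminus\{-1\}$, and then average over $x$. Each integrand is $\log|F|$ for a nonzero Laurent polynomial $F$. It is therefore integrable on $\T^2$, and Fubini's theorem applies.

First take $(u,v,w)=(a,1+x,1)$, which is allowed since $\ab{|1+x|-1}\le1\le a$. The three terms $M$ in \eqref{E:triangle} come, in order, from
\[
|a+xy+y|^2-1,\qquad |a+y|^2-|1+x|^2,\qquad |1+x+y|^2-a^2.
\]
The first term averages to $J(a)$, by the measure-preserving substitution $(x,y)\mapsto(x/y,y)$. The other two average to $H(a)$ and $G(a)$, by \eqref{E:P} and \eqref{E:Q}. Hence
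\begin{equation}\label{E:first}
J(a)+H(a)=G(a)+2\log a.
\end{equation}

Next take $(u,v,w)=(a+x,1,1)$, which is allowed since $v=w$. Both terms on the left of \eqref{E:triangle} now come from $|a+x+y|^2-1$, and the term $M$ on the right comes from $|1+y|^2-|a+x|^2$. Since $\av{\log|a+x|}=\log a$ by Jensen's formula, we get
\begin{equation}\label{E:second}
2J(a)=H(a)+2\log a.
\end{equation}
Subtracting half of \eqref{E:second} from \eqref{E:first} gives $\frac32H(a)=G(a)+\log a$.
\end{proof}

\subsection{The complex cases}
These follow from the real cases by continuation. Put
\[
D(a)=\frac32H(a)-G(a)-\log|a|,
\]
and consider the connected open set $\Omega=\{a\in\C\mid |a|>1\}\setminus[-3,3]$.

\begin{lemma}\label{L:harmonic}
The function $D$ is harmonic on $\Omega$ and continuous on $\C\setminus[-3,3]$.
\end{lemma}

\begin{proof}
Both polynomials are holomorphic in $a$. So each of $G$ and $H$ is harmonic on any open set where its polynomial has no zero on $\T^2$, being the mean of a continuous family of harmonic functions. By \eqref{E:Q}, this shows that $G$ is harmonic off $[-3,3]$.

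Suppose that $P_{a,a^2-1}$ vanishes at $(x,y)\in\T^2$. Then $a$ is a root of the real quadratic
\[
z^2+(x+x^{-1})z+(y+y^{-1}-1).
\]
If $a\notin\R$, the other root is $\bar a$, so $|a|^2=y+y^{-1}-1\le1$. If $a\in\R$, then \eqref{E:P} gives $|a+x|\le2$, so $|a|\le3$. In either case $a\notin\Omega$, and thus $H$ is harmonic on $\Omega$.

Finally, $H(a)$ is the mean over $x\in\T$ of \eqref{E:Jensen} with $q=1$ and $p=a(x+x^{-1})+a^2-1$. That expression is continuous in $p$, so $H$ is continuous on $\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main} for non-real $a$]
Write $a=s+it$. By Lemma~\ref{L:harmonic}, the function $\partial_sD-i\,\partial_tD$ is holomorphic on $\Omega$. On the ray $(3,\infty)$ we have $D=0$ by the real cases, so $\partial_sD=0$. We also have $\partial_tD=0$ there, since $D(\bar a)=D(a)$. By the identity theorem, $D$ is constant on $\Omega$, and the constant is $0$. By continuity, $D$ also vanishes at the non-real points of the unit circle.
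\end{proof}

\section{Small imaginary parameters and proof of Theorem~\ref{T:small}}\label{S:small}

One failure of \eqref{E:Main} can be checked by hand. By \eqref{E:Jensen} with $q=1$, we always have $H(a)\ge0$. On the other hand, $\av{|1+x+y|^2}=3$, so \eqref{E:Q} and the concavity of the logarithm give $G(\sqrt{-r})\le\log(3+r)$. At $a=i/4$, the right-hand side of \eqref{E:Main} is therefore at most $\log\frac{49}{64}<0$. We now compute the exact difference between the two sides.

\begin{proof}[Proof of Theorem~\ref{T:small}]
For any $r>0$, let
\[
f_r(\theta)=\arsinh\frac{2\cos\theta-1-r}{2\sqrt r},
\]
where $\arsinh z=\log(z+\sqrt{z^2+1})$. Set $y=e^{i\theta}$ and apply \eqref{E:Jensen} in the variable $x$, with $q=\sqrt{-r}$ and $p=2\cos\theta-1-r$. This gives
\begin{equation}\label{E:Hr}
H(\sqrt{-r})=\frac12\log r+\frac1\pi\int_0^\pi|f_r(\theta)|\,\di\theta.
\end{equation}
Writing $|f_r|=2\max\{f_r,0\}-f_r$ and using \eqref{E:Q}, we obtain
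\begin{equation}\label{E:Dr}
D(\sqrt{-r})=\frac3\pi\int_0^\pi\max\{f_r(\theta),0\}\,\di\theta+R(r),
\end{equation}
where
\[
R(r)=\frac14\log r-\frac{3}{2\pi}\int_0^\pi f_r(\theta)\,\di\theta-\av{\log(r+|1+x+y|^2)}.
\]
The integrands in $R$ are real analytic jointly in $r>0$ and the variables of integration, which range over compact sets. Hence $R$ is real analytic on $(0,\infty)$. For $r\ge1$ we have $f_r\le0$, and $D(\sqrt{-r})=0$ by Theorem~\ref{T:Main}, so $R(r)=0$. It follows that $R$ vanishes identically. For $0<r<1$, the set of $\theta\in[0,\pi]$ with $f_r(\theta)>0$ is the nonempty interval $[0,\theta_r)$, so \eqref{E:Dr} gives both assertions.
\end{proof}

\begin{remark}
The absolute value in \eqref{E:Hr} accounts for the disagreement with \cite{MS}. In Section~2.2 of the arXiv version of that paper, the integral for $\frac{\di}{\di r}\m(S_r)$ lacks the factor $\operatorname{sign}(r+1-2\cos\theta)$. This is harmless for $r\ge1$, but the factor equals $-1$ on $[0,\theta_r)$ when $r<1$.
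\end{remark}

\section{Concluding remarks}
The coefficient $3/2$ has a simple origin, which appears when the unit lengths in \eqref{E:Q} and \eqref{E:P} are allowed to differ. Let $b_1,b_2,b_3>0$, and suppose that $a\ge b_i+b_j-b_k$ whenever $\{i,j,k\}=\{1,2,3\}$. Define
\begin{align*}
G_0&=\av{\log\ab{|b_1+b_2x+b_3y|^2-a^2}},\\
H_i&=\av{\log\ab{|a+b_ix|^2-|b_j+b_ky|^2}},\\
J_i&=\av{\log\ab{|a+b_jx+b_ky|^2-b_i^2}}.
\end{align*}
The assumption gives $a-b_i\ge|b_j-b_k|$ and $\ab{|b_j+b_kx|-b_i}\le a$ for $x\in\T$. So Lemma~\ref{L:triangle} applies, for $x\ne-1$, to the triples $(a,b_j+b_kx,b_i)$ and $(a+b_ix,b_j,b_k)$. Averaging as before yields
\[
J_i+H_i=G_0+2\log a,\qquad J_j+J_k=H_i+2\log a.
\]
Summing over $i$ and eliminating $J_1+J_2+J_3$, we find
\[
H_1+H_2+H_3=2G_0+2\log a.
\]
The terms on the left correspond to the three ways of splitting the lengths $a,b_1,b_2,b_3$ into two pairs. They coincide when $b_1=b_2=b_3=1$, and we recover \eqref{E:Main} for $a\ge1$. We were led to expect a symmetric relation of this kind by the local free energy formula for massive Laplacians of Boutillier, de Tili\`ere and Raschel \cite[Sect.~6.3]{BdTR}.

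\end{document}
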